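\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbf E}
\newcommand{\C}{\mathbb C}

\begin{document}
\title[Hua equations and bounded symmetric domains]
{Hua equations, Poisson--Szeg\H o kernels and a characterization
of bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complex domain with a Hardy space and $P$ its
Poisson--Szeg\H o kernel. On a bounded symmetric domain $P$ is harmonic,
and in the tube case its powers satisfy the Hua equations on line bundles.
We prove the converse without assuming homogeneity or any regularity of
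the boundary. If $P$ is harmonic for the Szeg\H o metric, then $M$ is an
open subset of a bounded symmetric domain and $P$ is the kernel of Hua and
Kor\'anyi. The twisted Hua equation forces tube type. For an arbitrary
Siegel domain, harmonicity in the Bergman metric implies symmetry. For the
tube over an arbitrary convex cone, one elliptic equation of second order
at one point implies it.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\C^n$ be a domain, $\sigma$ a measure on its Shilov boundary,
and $S(z,\zeta)$ the Szeg\H o kernel of the corresponding Hardy space. The
Poisson--Szeg\H o kernel
$$P(z,\zeta)=\frac{|S(z,\zeta)|^2}{S(z,z)}$$
is a non-negative kernel which reproduces holomorphic functions, and one
wants to know which differential equations its integrals satisfy. Hua and
Look \cite{HL} found that on the classical domains $P$ is harmonic for the
Bergman metric. Kor\'anyi \cite{Ko} extended this to all bounded symmetric
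domains. In the tube case $P$ satisfies the larger second order system of
Hua, and Johnson and Kor\'anyi \cite{JK} showed that this system describes
the Poisson integrals. Non-tube domains were treated by Berline and Vergne
\cite{BV}, and complex powers of $P$ by Shimeno \cite{Sh}. Koufany and
Zhang \cite{KZ} constructed twisted Hua operators on line bundles over tube
domains and identified their eigenfunctions, for generic parameters, with
Poisson transforms of hyperfunctions; see also \cite{Bou,OS}.

In all this work the domain is symmetric from the start. A basic question
is whether such equations can hold on any other domain. Lu \cite{Lu} gave a
non-symmetric homogeneous domain on which $P$ is not harmonic. Xu (see
\cite{Xu}) and Nomura \cite{No} proved that a \emph{homogeneous} Siegel
domain on which $P$ is harmonic for the Bergman metric is symmetric; Nomura
also allows other invariant K\"ahler metrics. Damek, Hulanicki and Penney
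\cite{DHP} constructed different reproducing kernels on homogeneous domains
which do satisfy Hua equations. These results rest on the structure theory
of a transitive solvable group, and we know of no general result without
homogeneity. We shall remove this assumption. The results are as follows.

Every Hardy space carries its own K\"ahler metric
$\partial\bar\partial\log S(z,z)$, the Szeg\H o metric. On an irreducible
symmetric domain it is a multiple of the Bergman metric. We prove (Theorem
\ref{main}) that, for any domain and any measure, $P$ is harmonic for this
metric only if $M$ embeds as an open subset of a bounded symmetric domain
$\Omega$ and $P$ is the Poisson--Szeg\H o kernel of $\Omega$. If the metric
is complete, as it is for convex domains, then $M\cong\Omega$. The twisted
Hua operator also makes sense in this generality. We show (Theorem
\ref{hua}) that its eigenvalue equation for the generalized Poisson kernel,
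for a single non-degenerate pair of parameters, forces $\Omega$ to be of
tube type. This is the converse of \cite[Theorem 6.1]{KZ}.

For several classes of domains other operators can be reduced to the
Szeg\H o Laplacian, or treated directly. An arbitrary Siegel domain on
which $P$ is harmonic for the Bergman metric is symmetric (Theorem
\ref{siegel}). This is the theorem of Xu and Nomura with the homogeneity
removed. The tube over an arbitrary convex cone is symmetric as soon as
some second order elliptic operator annihilates $P$ at a single point
(Theorem \ref{tube}). Among strictly pseudoconvex domains only the ball
admits such an operator (Proposition \ref{spc}). We do not settle the case
of the Bergman metric on a completely general bounded domain.

As in \cite{No}, the starting point is that harmonicity amounts to a norm
equality for $\partial\log P$. The new step is in \S5. Differentiating the
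norm equality produces an exact equality in a Cauchy--Schwarz inequality on
the boundary. It follows that $\partial\log P$ satisfies a Riccati
equation, whose integrability condition says that the curvature is
parallel.

In \S2 we collect the formulas on symmetric domains that are needed.
General Szeg\H o kernels are introduced in \S3, and the Hua operators in
\S4, where the main theorems are stated. They are proved in \S5 and \S6.
The last three sections deal with Siegel domains, tube domains and strictly
pseudoconvex domains.

\section{Bounded symmetric domains and Jordan triples}

The facts below can be found in \cite{Lo,FK,Ko}. Let
$\Omega=\prod\Omega_i\subset V=\bigoplus V_i$ be a bounded symmetric domain
in its circular realization, with irreducible factors of dimension $n_i$
and rank $r_i$. Write $D(z,\bar y)$ for the Jordan triple operator and
$Q(z)\bar y=\frac12D(z,\bar y)z$. An element $y$ is a tripotent if
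$Q(y)\bar y=y$. The eigenvalues of $D(y,\bar y)$ then lie in $\{0,1,2\}$.
The Shilov boundary $\Sigma$ consists of the tripotents for which
$D(y,\bar y)$ is invertible. The domain is of tube type if and only if
$D(y,\bar y)=2I$ for $y\in\Sigma$.

Let $h_i$ be the Jordan determinant of $V_i$. For $t=(t_i)$ with $t_i>0$
put
$$S_t(z,y)=\prod_i h_i(z_i,y_i)^{-t_i}.$$
The invariant K\"ahler metrics on $\Omega$ are the metrics
$\partial\bar\partial\log S_t(z,z)$. The function $\log S_t$ is a sum of
terms of bidegree $(k,k)$ in $(z,\bar y)$, beginning with
\begin{equation}\label{logS}
\log S_t(z,y)=(z|y)+\tfrac12(Q(z)\bar y\,|\,y)+\cdots .
\end{equation}
Here $(\,\cdot\,|\,\cdot\,)$ is an inner product for which the operators
$D(y,\bar y)$ are self-adjoint, and $(y_i|y_i)=t_ir_i$ for $y\in\Sigma$.
For $y\in\Sigma$ let
$$b_y(z)=\log\frac{|S_t(z,y)|^2}{S_t(z,z)}.$$
If $\gamma$ is in the identity component of the automorphism group, then
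$b_{\gamma y}\circ\gamma-b_y$ is constant.

For $t_i=n_i/r_i$ the function $S_t$ is the Szeg\H o kernel $S_\Omega$ of
the probability measure $\sigma_\Omega$ on $\Sigma$ which is invariant
under the linear automorphisms. The Poisson--Szeg\H o kernel is then
$P_\Omega(z,y)=e^{b_y(z)}$. It is harmonic for every invariant metric.

\section{Szeg\H o kernels and Poisson transform}

Let $M$ be a connected complex manifold of dimension $n$ and $(B,\sigma)$ a
$\sigma$-finite measure space. By a \emph{Szeg\H o kernel} we mean a
measurable function $S(z,\zeta)$ on $M\times B$ with two properties.
\begin{enumerate}
\item Each $S(\cdot,\zeta)$ is holomorphic and not identically zero, and
$z\mapsto S(z,\cdot)$ is a holomorphic map into $L^2(B,\sigma)$.
\item The function $\Phi(z)=\log\int_B|S(z,\zeta)|^2d\sigma(\zeta)$ is
finite and strictly plurisubharmonic.
\end{enumerate}
The Szeg\H o metric (cf.\ \cite{BL}), its Laplacian and the
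Poisson--Szeg\H o kernel are
$$g_{j\bar k}=\partial_j\bar\partial_k\Phi,\qquad
\Delta=\sum g^{j\bar k}\partial_j\bar\partial_k,\qquad
P(z,\zeta)=|S(z,\zeta)|^2e^{-\Phi(z)} .$$
We say that $P$ is \emph{harmonic} if $\Delta P(\cdot,\zeta)=0$ for almost
every $\zeta$.

Where $P\neq0$ put $w=\partial_z\log P$. Since $S$ is holomorphic in $z$,
\begin{equation}\label{hess}
\bar\partial_kw_j=-g_{j\bar k},\qquad
\partial_j\bar\partial_kP=(w_j\bar w_k-g_{j\bar k})P .
\end{equation}
By Fubini's theorem almost every $z$ has $S(z,\zeta)\ne0$ for almost every
$\zeta$. At such a point let $\E$ denote integration against the
probability measure $P(z,\cdot)\sigma$. Differentiating $\int
P\,d\sigma=1$ gives
\begin{equation}\label{mean}
\E(w_j\bar w_k)=g_{j\bar k},\qquad \E|w|^2=n .
\end{equation}

\begin{lemma}\label{norm}
Suppose that for almost every $z$ the function $|w(z,\cdot)|^2$ is almost
everywhere at most $n$, or almost everywhere constant. Then $P$ is
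harmonic. Conversely, if $\Delta P(\cdot,\zeta)=0$, then $P(\cdot,\zeta)>0$
and $|w(\cdot,\zeta)|^2=n$ on $M$.
\end{lemma}

\begin{proof}
By \eqref{hess} we have $\Delta P=(|w|^2-n)P$. The hypothesis and
\eqref{mean} give $|w|^2=n$ almost everywhere on $M\times B$, and $\Delta
P$ is continuous in $z$. In the converse, positivity follows from the
strong maximum principle.
\end{proof}

The main examples come from \emph{Hardy spaces}. By this we mean one of two
cases. In the first, $M$ is a bounded domain and $\sigma$ is a finite
measure on $\partial M$ for which the evaluations at points of $M$ are
locally uniformly bounded on $A(M)\subset L^2(\sigma)$; the Hardy space is
the closure of $A(M)$. In the second, $M$ is a Siegel domain with Lebesgue
measure on its Shilov boundary. We discard the points $\zeta$ with
$S(\cdot,\zeta)\equiv0$. In both cases $e^{\Phi(z)}=S(z,z)$ and
\begin{equation}\label{repro}
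f(z)=\int_BP(z,\zeta)f(\zeta)\,d\sigma(\zeta)
\end{equation}
for bounded holomorphic $f$ which are continuous up to the boundary.

Differentiation gives $\partial f=\E(fw)$, so
$|\partial_vf|^2\le\|f\|_\infty^2\,g(v,\bar v)$. If $M$ is convex, we apply
this to the maps into the unit disc defined by supporting half-spaces and
find that $g$ is complete (cf.\ \cite{Ba}). In particular $g$ is complete
on every Siegel domain.

\begin{lemma}\label{elliptic}
Let $S$ be the kernel of a Hardy space on a bounded domain or a tube
domain. Let $\mathcal L$ be a second order operator with real coefficients
which is elliptic at $z_0$. If $\mathcal LP(\cdot,\zeta)$ vanishes at $z_0$
for almost every $\zeta$, then at this point $\mathcal L=\pm\sum
a^{jk}\partial_j\bar\partial_k$ with $(a^{jk})$ positive definite.
\end{lemma}

\begin{proof}
By \eqref{repro}, $\mathcal L$ annihilates at $z_0$ the functions $f$ and
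$\bar f$. The $2$-jets of these $f$ span all holomorphic $2$-jets.
\end{proof}

\section{Hua operators}

The potential $\Phi$ is real analytic. In Bochner's normal coordinates
\cite{Boc} at a point, and after subtracting the real part of a holomorphic
function, it takes the form
\begin{equation}\label{bochner}
\Phi=|z|^2+\frac14\sum T_{jl\bar k\bar m}\,z_jz_l\bar z_k\bar z_m+O(|z|^5).
\end{equation}
The tensor $T$ is the negative of the curvature tensor. It is symmetric in
$j,l$ and in $k,m$. Its trace $\varrho_{l\bar m}=\sum_kT_{kl\bar k\bar m}$
is the negative of the Ricci tensor. Formulas with indices will refer to
such coordinates. We put
$$(T_w)_{l\bar m}=\sum_{j,k}T_{kl\bar j\bar m}\,w_j\bar w_k .$$
On a symmetric domain, linear coordinates orthonormal for
$(\,\cdot\,|\,\cdot\,)$ are normal at $0$, and \eqref{logS} gives
\begin{equation}\label{Tjordan}
T(z,z',\bar y,\bar y')=(D(z,\bar y)z'\,|\,y').
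\end{equation}

For $\nu\in\C$ let $\mathcal D_j=\partial_j-\nu\,\partial_j\Phi$. For real
$\nu$ this is the connection of the line bundle with metric $e^{-\nu\Phi}$.
The twisted Laplacian and the twisted Hua operator are
$$\Delta_\nu f=\sum_j\mathcal D_j\bar\partial_jf,\qquad
(\mathcal H_\nu f)_{l\bar m}=\sum_{j,k}T_{kl\bar j\bar m}\,
\mathcal D_j\bar\partial_kf .$$
The use of the curvature to define the Hua operator is taken from
\cite{DHP}. By \eqref{Tjordan}, on an irreducible symmetric domain
$\mathcal H_\nu$ is the operator of \cite{KZ} up to normalization. Off the
zeros of $S$ we define, with any local branch, the generalized Poisson
kernel
$$P_{\alpha,\beta}=S^{\alpha}\,\bar S^{\beta}e^{-\beta\Phi},\qquad
\nu=\alpha-\beta .$$
The kernel $P_{s,\nu}$ of \cite{KZ} corresponds to $\beta=s$ and
$\alpha=s+\nu r/n$. As in \eqref{hess},
\begin{equation}\label{twist}
\mathcal D_j\bar\partial_kP_{\alpha,\beta}
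=\beta(\alpha w_j\bar w_k-\delta_{jk})P_{\alpha,\beta}.
\end{equation}

The two main theorems follow. Their proofs occupy \S5 and \S6.

\begin{theorem}\label{main}
Let $S$ be a Szeg\H o kernel on $M$ and let $z_0\in M$. Then $P$ is
harmonic if and only if there are a bounded symmetric domain $\Omega$, a
holomorphic local isometry $F:M\to\Omega$ of the Szeg\H o metrics with
$F(z_0)=0$, and a measurable map $y:B\to\Sigma$ such that, for almost every
$\zeta$,
\begin{equation}\label{model}
P(z,\zeta)=P(z_0,\zeta)\,P_\Omega(F(z),y(\zeta)),\qquad z\in M .
\end{equation}
In this case $y$ carries $P(z_0,\cdot)\sigma$ to $\sigma_\Omega$. The map
$F$ is injective if $S$ is the kernel of a Hardy space, and biholomorphic
if $g$ is complete.
\end{theorem}

\begin{theorem}\label{hua}
Let $\alpha\beta\ne0$ and $\nu=\alpha-\beta$.
\begin{enumerate}
\item If $\Delta_\nu P_{\alpha,\beta}=\lambda P_{\alpha,\beta}$ for almost
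every $\zeta$ and some constant $\lambda$, then \eqref{model} holds.
\item If $\mathcal H_\nu P_{\alpha,\beta}=\lambda P_{\alpha,\beta}\,I$ for
almost every $\zeta$ and some constant $\lambda\neq0$, then \eqref{model}
holds with $\Omega$ of tube type.
\end{enumerate}
Conversely, \eqref{model} implies the first equation with
$\lambda=n\beta(\alpha-1)$, and in the tube case the second with
$\lambda=2\beta(\alpha-1)$.
\end{theorem}

\section{The curvature of the Szeg\H o metric}

In this section $P$ is harmonic. By Lemma \ref{norm} we may remove a null
set from $B$ and assume that $P>0$ and $|w|^2=n$ on $M\times B$. Let
$\nabla$ be the Levi-Civita connection of $g$.

\begin{theorem}\label{local}
The curvature of $g$ is parallel, and $\varrho\ge g$. For almost every
$\zeta$ the form $w=w(\cdot,\zeta)$ satisfies on $M$ the system
\begin{equation}\label{riccati}
\nabla_lw_j=\frac12\sum_{k,m}T_{jl\bar k\bar m}w_kw_m,\qquad
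\bar\nabla_kw_j=-g_{j\bar k}.
\end{equation}
\end{theorem}

\begin{proof}
Fix a point and take normal coordinates there. Multiplying $S$ by a
non-vanishing holomorphic function of $z$ does not change $P$, so we may
assume \eqref{bochner}. Write $S(z,\zeta)=S(0,\zeta)e^{f(z)}$ with
$$f(z)=\sum w_jz_j+\frac12\sum v_{jl}z_jz_l+O(|z|^3).$$
Here $w_j=w_j(0,\zeta)$ and $v_{jl}=\nabla_lw_j(0,\zeta)$. Let $\mathcal S$
be the space of symmetric $n\times n$ matrices, with $\langle
x,x'\rangle=\sum_{j,l}x_{jl}\bar x'_{jl}$. We regard $T$ as a self-adjoint
operator on $\mathcal S$, by $(Tx)_{jl}=\sum T_{jl\bar k\bar m}x_{km}$.
Define elements of $\mathcal S$ by
$$q_{jl}=w_jw_l,\qquad u=v+q .$$

We first use the measure. The quadratic part of $e^f$ is $\frac12\sum
u_{jl}z_jz_l$, and $\E|e^{f}|^2=e^{\Phi}$. Comparing the terms of bidegree
$(2,2)$ gives
$$\E(u_{jl}\bar u_{km})=\delta_{jk}\delta_{lm}+\delta_{jm}\delta_{lk}
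+T_{jl\bar k\bar m}.$$
Thus $A=2I+T$ is the operator $x\mapsto\E(\langle x,u\rangle u)$ on
$\mathcal S$. In particular $A\ge0$, and $u$ lies in the range of $A$ for
almost every $\zeta$.

Next we use the norm equality. Up to holomorphic quadratic terms and terms
of order three,
$$w_j(z,\zeta)=w_j+\sum_lv_{jl}z_l-\bar z_j,\qquad
g^{j\bar k}(z)=\delta_{jk}-\sum_{l,m}T_{kl\bar j\bar m}z_l\bar z_m .$$
The coefficients of $z_l$ and of $z_l\bar z_m$ in the identity
$|w(z,\zeta)|^2=n$ give
\begin{align}
\sum_jv_{jl}\bar w_j&=w_l,\label{first}\\
(T_w)_{l\bar m}&=\delta_{lm}+\sum_jv_{jl}\bar v_{jm}.\label{second}
\end{align}
By \eqref{second} we have $T_w\ge I$, and so $\varrho=\E T_w\ge I$. Now
multiply \eqref{first} by $\bar w_l$ and \eqref{second} by $\bar w_lw_m$,
and sum. This gives $\langle v,q\rangle=n$ and $\langle Tq,q\rangle=2n$.
Since $\langle q,q\rangle=n^2$, we obtain
\begin{equation}\label{two}
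\langle u,q\rangle=n(n+1),\qquad\langle Aq,q\rangle=2n(n+1).
\end{equation}

Let $A^+$ be the inverse of $A$ on its range, extended by zero on the
kernel. Then $\E\langle A^+u,u\rangle=\rank A$. Using \eqref{two},
\begin{align*}
0&\le\E\big\langle A^+(u-\tfrac12Aq),\,u-\tfrac12Aq\big\rangle\\
&=\rank A-\re\E\langle u,q\rangle+\tfrac14\E\langle Aq,q\rangle
=\rank A-\frac{n(n+1)}2 .
\end{align*}
But $\dim\mathcal S=n(n+1)/2$. Hence $A$ is invertible and equality holds.
So $u=\frac12Aq$ for almost every $\zeta$, that is, $v=\frac12Tq$. This is
the first equation of \eqref{riccati} at the chosen point. Applying it on a
countable dense set, we get it on all of $M$ for $\zeta$ outside one null
set. The second equation is \eqref{hess}.

It remains to differentiate the first equation. At the origin the
Christoffel symbols satisfy $\bar\partial_p\Gamma^k_{lj}=T_{jl\bar k\bar
p}$, and $\bar\partial_p\partial_lw_j=-\partial_lg_{j\bar p}=0$. Therefore
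$$\bar\nabla_p\nabla_lw_j=-\sum_kT_{jl\bar k\bar p}w_k .$$
The derivative of the right hand side of the equation is
$$\tfrac12\big((\bar\nabla_pT)q\big)_{jl}-\sum_kT_{jl\bar k\bar p}w_k .$$
Hence $(\bar\nabla_pT)q=0$ for almost every $\zeta$. Since $A$ is
invertible, the values of $u$ on any set of full measure span $\mathcal S$,
and so do those of $q=2A^{-1}u$. Thus $\bar\nabla T=0$, and by conjugation
$\nabla T=0$.
\end{proof}

\section{The Poisson kernel}

\begin{proof}[Proof of Theorem \ref{main}]
Formula \eqref{model} implies harmonicity, since $P_\Omega$ is harmonic and
$F$ is a local isometry.

Suppose that $P$ is harmonic. By Theorem \ref{local}, $M$ is locally
Hermitian symmetric with negative definite Ricci tensor. Its simply
connected model is therefore a bounded symmetric domain $\Omega$ with one
of the metrics $\partial\bar\partial\log S_t(z,z)$. The developing map is a
holomorphic local isometry $F$ from the universal cover $\tilde M$ to
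$\Omega$. We arrange that $F(z_0)=0$ and use $F$ as a chart near $z_0$.

Define $y=y(\zeta)\in V$ by $w(z_0,\zeta)=(\,\cdot\,|y)$. By
\eqref{Tjordan} and \eqref{riccati},
$$v(y,z)=\tfrac12(D(y,\bar y)z\,|\,y)=(z\,|\,Q(y)\bar y),$$
and $T_w$ is the Hermitian form of $D(y,\bar y)$. Now \eqref{first} says
that $Q(y)\bar y=y$, and \eqref{second} says that $D(y,\bar y)\ge I$. Hence
$y\in\Sigma$. By \eqref{mean} we have $t_ir_i=\E(y_i|y_i)=n_i$. So
$S_t=S_\Omega$.

By \eqref{logS} and \eqref{Tjordan} the form $\partial b_y$ satisfies
\eqref{riccati} at the origin, for every $y\in\Sigma$. By the
transformation rule of \S2 it does so on all of $\Omega$. Along any curve
\eqref{riccati} is an ordinary differential equation. The two solutions
$w(\cdot,\zeta)$ and $F^*\partial b_{y(\zeta)}$ agree at $z_0$, hence on
$\tilde M$. This proves \eqref{model} on $\tilde M$.

Let $\mu$ be the image of $P(z_0,\cdot)\sigma$ under $y$. Integrating
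\eqref{model} gives
$$\int_\Sigma|S_\Omega(z,y)|^2d\mu(y)=S_\Omega(z,z)$$
for $z$ near $0$. Write $S_\Omega(z,y)=\sum e_k(z)\overline{e_k(y)}$, where
the $e_k$ form a basis of the polynomials which is homogeneous and
orthonormal for $\sigma_\Omega$. Comparing coefficients shows that the
$e_k$ are orthonormal for $\mu$ as well. So $\mu=\sigma_\Omega$ by the
Stone--Weierstrass theorem.

If $z,z'\in\tilde M$ lie over the same point of $M$, then
$P_\Omega(F(z),\cdot)=P_\Omega(F(z'),\cdot)$ almost everywhere on $\Sigma$.
Since $P_\Omega$ reproduces the coordinates, $F(z)=F(z')$. Thus $F$ is
defined on $M$. For a Hardy space, $F(z)=F(z')$ implies
$P(z,\cdot)=P(z',\cdot)$, and then $z=z'$ by \eqref{repro}. If $g$ is
complete, the local isometry $F$ is a covering of the simply connected
domain $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hua}]
By \eqref{twist},
$$\Delta_\nu P_{\alpha,\beta}=\beta(\alpha|w|^2-n)P_{\alpha,\beta},\qquad
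\mathcal H_\nu P_{\alpha,\beta}=\beta(\alpha T_w-\varrho)P_{\alpha,\beta}.$$
In case (1), $|w|^2$ does not depend on $\zeta$, so Lemma \ref{norm} and
Theorem \ref{main} apply.

In case (2), $T_w$ does not depend on $\zeta$, so it equals its mean
$\varrho$. Then $\beta(\alpha-1)\varrho=\lambda I$, and hence
$T_w=\varrho=\kappa I$ with $\kappa\ne0$. Taking the trace gives
$\kappa|w|^2=\kappa n$, and Theorem \ref{main} applies again. The equation
$T_w=\kappa I$ now reads $D(y,\bar y)=\kappa I$. As $D(y,\bar y)y=2y$, we
get $\kappa=2$, so $\Omega$ is of tube type.

For the converse use $|w|^2=n$, and $T_w=\varrho=2I$ in the tube case.
\end{proof}

\section{Siegel domains}

Let $\Lambda$ be an open convex cone, containing no line, in a real vector
space $V$. Let $U$ be a complex vector space and $H:U\times U\to V_\C$ a
$\Lambda$-positive Hermitian map. We write $\langle\xi,H(\eta,\eta')\rangle
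=\eta'^*H_\xi\eta$, where the matrix $H_\xi$ is linear in $\xi\in V_\C^*$.
Consider the Siegel domain
$$M=\{(z,\eta)\in V_\C\times U:\ z+\bar z-H(\eta,\eta)\in\Lambda\}.$$
No homogeneity is assumed. By \cite{Gi,KS} its Szeg\H o kernel is
$\varphi(z+\bar z'-H(\eta,\eta'))$, where, up to a constant,
$$\varphi(x)=\int_{\Lambda^*}e^{-\langle\xi,x\rangle}\det H_\xi\,d\xi .$$
Put $\psi=\log\varphi$ and $x^*=-\psi'(x)$. Then $\psi''>0$ on $\Lambda$,
$(tx)^*=x^*/t$, and $\psi$ tends to infinity at the boundary of $\Lambda$.
On the diagonal the Bergman kernel has the form $\exp\chi(z+\bar
z-H(\eta,\eta))$. We put $x^\#=-\chi'(x)$.

\begin{theorem}\label{siegel}
The Poisson--Szeg\H o kernel of a Siegel domain is harmonic for the Bergman
metric if and only if the domain is symmetric.
\end{theorem}

\begin{proof}
The sufficiency is in \cite{Ko}. For the necessity, note that the affine
Heisenberg group of $M$ moves every point to a point $(s/2,0)$ with
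$s\in\Lambda$. There the Szeg\H o metric is $\psi''(s)\oplus H_{s^*}$ and
the Bergman metric is $\chi''(s)\oplus H_{s^\#}$. Put
$$X=X_s=\chi''(s)^{-1}\psi''(s),\qquad Y=H_{s^\#}^{-1}H_{s^*}.$$
Both are diagonalizable with positive eigenvalues.

For a point $(z',\eta)$ of the Shilov boundary let $x=s/2+\bar z'$, so that
$x+\bar x=s+H(\eta,\eta)$. Then
\begin{equation}\label{score}
w=(s^*-x^*,\ \eta^*H_{x^*}).
\end{equation}
By \eqref{hess}, harmonicity says that the squared Bergman norm of $w$ is a
number $c=c(s)$ independent of the boundary point:
\begin{equation}\label{rel}
\big\langle x'^*-s^*,\chi''(s)^{-1}(x^*-s^*)\big\rangle
+\eta^*H_{x^*}H_{s^\#}^{-1}H_{x'^*}\eta=c,
\end{equation}
where $x'=s+H(\eta,\eta)-x=\bar x$. After multiplication by
$\varphi(x)\varphi(x')$ this identity is holomorphic in $x$. Therefore it
also holds for real $x,x'\in\Lambda$ with $x+x'=s+H(\eta,\eta)$.

Replace $x'$ by $\varepsilon x'$ and $\eta$ by $\sqrt\varepsilon\,\eta$,
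and let $\varepsilon\to0$. We get
$$\big\langle x'^*,X(x'-H(\eta,\eta))+H(\eta,Y\eta)\big\rangle=c$$
for all $x'\in\Lambda$ and $\eta\in U$. The points $x'^*$ fill an open set,
so
\begin{equation}\label{XY}
\langle x^*,Xx\rangle=c\quad(x\in\Lambda),\qquad
XH(\eta,\eta')=H(\eta,Y\eta')=H(Y\eta,\eta').
\end{equation}
The first identity gives $\psi(e^{tX}x)=\psi(x)-ct$. Since $\psi$ is
infinite at the boundary, $e^{tX}$ preserves $\Lambda$. By the second,
$(e^{tX},e^{tY/2})$ is an automorphism of $M$. Hence $\chi\circ
e^{tX}-\chi$ is constant too.

We claim that $X_s$ does not depend on $s$. Let $\mathfrak g$ be the linear
space of those $Z$ for which $\chi'(x)Zx$ is constant in $x$.
Differentiating twice gives, for $Z\in\mathfrak g$ and at the point $s$,
\begin{equation}\label{killing}
\chi'''(Zs,a,b)+\chi''(Za,b)+\chi''(a,Zb)=0 .
\end{equation}
Every $X_s$ lies in $\mathfrak g$, and so does its derivative $Z_l$ with
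respect to $s$ in a direction $l$. Taking $Z=X_s$ in \eqref{killing} gives
$\chi'''(Xs,a,b)=-2\psi''(a,b)$. By homogeneity also
$\psi'''(s,a,b)=-2\psi''(a,b)$. Differentiation of
$\chi''(X_sa,b)=\psi''(a,b)$ gives
$$\chi''(Z_la,b)=\psi'''(l,a,b)-\chi'''(l,Xa,b).$$
For $a=s$ the right hand side vanishes, so $Z_ls=0$. By \eqref{killing} the
left hand side is then skew in $a,b$. The right hand side is symmetric in
$l,b$. A tensor with both properties is zero, which proves the claim.

Let $V_i$ and $U_i$ be the eigenspaces of $X$ and $Y$ for the eigenvalue
$\kappa_i$. By \eqref{XY}, $H(U_i,U_j)=0$ for $i\ne j$ and
$H(U_i,U_i)\subset(V_i)_\C$. The $V_i$ are orthogonal for $\psi''$ at every
point. So the component $x_i^*$ depends only on $x_i$, first on $\Lambda$
and then, by continuation, on the tube over $\Lambda$. Let $w_i$ be the
restriction of $w$ to $(V_i)_\C\oplus U_i$. By \eqref{score} it depends
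only on the coordinates $(\im z'_i,\eta_i)$ of the boundary point. In terms
of the Szeg\H o norm, \eqref{rel} reads $\sum\kappa_i|w_i|^2=c$. The terms
depend on separate variables, so each is constant. Thus
$|w|^2=\sum|w_i|^2$ does not depend on the boundary point.

By Lemma \ref{norm}, $P$ is harmonic for the Szeg\H o metric. That metric
is complete, so $M$ is symmetric by Theorem \ref{main}.
\end{proof}

\section{Tube domains}

Now let $U=0$. Then $M=\Lambda+iV$, $\dim V=n$, and $\varphi$ is the
characteristic function of the cone, homogeneous of degree $-n$. The tube
is symmetric exactly when $\Lambda$ is a symmetric cone \cite{Sa}.

\begin{theorem}\label{tube}
Let $z_0\in M$ and let $\mathcal L$ be a second order operator with real
coefficients which is elliptic at $z_0$. If $\mathcal LP(\cdot,\zeta)$
vanishes at $z_0$ for all $\zeta$, then $M$ is symmetric.
\end{theorem}

Recall that a real homogeneous polynomial $\pi$ is hyperbolic with respect
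to $s$ if $\pi(s)\neq0$ and $t\mapsto\pi(ts+y)$ has only real roots for
every $y\in V$. It is then hyperbolic with respect to every point of the
component of $s$ in $\{\pi\ne0\}$ \cite{Ga}. The Helton--Vinnikov theorem
\cite{HV,LPR} states that for any $y,v\in V$ there are real symmetric
matrices $\mathbf y,\mathbf v$ of size $\deg\pi$ with
$$\pi(as+by+cv)=\pi(s)\det(aI+b\mathbf y+c\mathbf v).$$
The theorem follows from the next two propositions.

\begin{proposition}\label{hyp}
Suppose that $\varphi$ is a constant multiple of $\prod\pi_i^{-m_i}$, where
$m_i>0$ and each $\pi_i$ is hyperbolic with respect to every point of
$\Lambda$. Then $M$ is symmetric.
\end{proposition}

\begin{proof}
At the point $s/2$ we have $w=\psi'(s/2+iy)-\psi'(s)$, with $y\in V$
parametrizing the boundary. Fix $v\in V$ and choose matrices $\mathbf
y_i,\mathbf v_i$ for $\pi_i$ as above. Then
$$w(v)=\sum m_i\tr(\theta_i\mathbf v_i),\qquad
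\psi''(s)(v,v)=\sum m_i\tr\mathbf v_i^2,$$
where $\theta_i=I-(\frac12I+i\mathbf y_i)^{-1}$. The matrix $\theta_i$ is
symmetric and unitary. Its eigenvalues $\theta_{ij}$ depend on $y$ but not
on $v$. By the Cauchy--Schwarz inequality,
$$|\re w|^2\le\sum_{i,j}m_i(\re\theta_{ij})^2,\qquad
|\im w|^2\le\sum_{i,j}m_i(\im\theta_{ij})^2 .$$
Hence $|w|^2\le\sum m_i\deg\pi_i=n$. Now apply Lemma \ref{norm} and Theorem
\ref{main}.
\end{proof}

\begin{proposition}
Under the hypothesis of Theorem \ref{tube}, $\varphi$ has the form required
in Proposition \ref{hyp}.
\end{proposition}

\begin{proof}
After a translation $z_0=e/2$ with $e\in\Lambda$. Identify $V$ and $V^*$ by
the inner product $\psi''(e)$, so that $e^*=e$. Use Lemma \ref{elliptic},
continue analytically as in \eqref{rel}, and take real parts. We obtain a
positive definite symmetric operator $X$ such that
\begin{equation}\label{reltube}
\big\langle X(x^*-e),(e-x)^*-e\big\rangle=c,\qquad
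x\in\Lambda\cap(e-\Lambda).
\end{equation}
Taking $x=e/2$ shows that $c=\langle Xe,e\rangle$.

For $y\in V$ and small $t$ put
$$G(t)=(e-ty)^*=\sum_{k\ge0}t^kp_k(y),\qquad
\mu(t)=\langle Xe,G(t)\rangle=\sum_{k\ge0}\mu_kt^k .$$
The $p_k$ are homogeneous polynomial maps, with $p_0=e$ and $p_1=y$. For
small $t_1<0<t_2$ let $\theta=t_2/(t_2-t_1)$ and $x=\theta(e-t_1y)$. Then
$e-x=(1-\theta)(e-t_2y)$, and \eqref{reltube} becomes
$$\langle XG(t_1),G(t_2)\rangle=\frac{t_2\mu(t_2)-t_1\mu(t_1)}{t_2-t_1}.$$
Comparing coefficients gives
\begin{equation}\label{hankel}
\langle Xp_j,p_k\rangle=\mu_{j+k}.
\end{equation}
Since $X$ is positive definite, \eqref{hankel} shows that $p_k\mapsto
p_{k+1}$ is a well defined operator on the span of the $p_k(y)$, and that
it is symmetric for $\langle X\cdot,\cdot\rangle$. Diagonalizing it, we
find distinct real numbers $\lambda_j$ and non-zero $X$-orthogonal vectors
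$q_j$ such that
\begin{equation}\label{spectral}
G(t)=\sum_j\frac{q_j}{1-t\lambda_j},\qquad
\mu(t)=\sum_j\frac{\langle Xq_j,q_j\rangle}{1-t\lambda_j}.
\end{equation}

Let $d$ be the largest dimension of this span. For $y$ in a Zariski open
set $p_0,\dots,p_{d-1}$ are independent. So the $p_k$ satisfy a linear
recurrence of length $d$ whose coefficients are rational in $y$. Summing
the series shows that $(e-y)^*$ is rational in $y$. Thus $d\psi$ is a
closed rational form. It is invariant under dilations and regular on
$\Lambda$.

Let $\pi_i$ be the irreducible equations of its polar hypersurfaces. They
are homogeneous and have no zeros in $\Lambda$; normalize them by
$\pi_i(e)=1$. A generic real line through $e$ meets these hypersurfaces
transversally, at $\sum\deg\pi_i$ distinct complex points, and the poles of
$G$ there have the same orders as those of $d\psi$. By \eqref{spectral}
these points are real and the poles are simple. So each $\pi_i$ is
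hyperbolic with respect to $e$, and hence with respect to all points of
$\Lambda$.

A closed form with simple poles has a constant residue $-m_i\neq0$ along
each $\{\pi_i=0\}$. The form $d\psi+\sum m_i\,d\log\pi_i$ then has no
poles. It is invariant under dilations, so it vanishes. Therefore
$\varphi=\varphi(e)\prod\pi_i^{-m_i}$.

It remains to show that $m_i>0$. By \eqref{hankel} we have $\langle
X(e-ty),G(t)\rangle=c$, that is,
$$\sum_im_i\,\frac{\pi_i'(x)Xx}{\pi_i(x)}=c .$$
Hence $\pi_i'(x)Xx=\kappa_i\pi_i(x)$ with a constant $\kappa_i$. It is
positive because the eigenvalues of $X$ are positive. Now
$$\mu(t)=\sum_im_i\,\frac{\pi_i'(e-ty)Xe}{\pi_i(e-ty)} .$$
For generic $y$ the terms of this sum vanish at $t=\infty$ and have
disjoint sets of poles. So the $i$-th term equals the part of the second
sum in \eqref{spectral} which belongs to the roots of $\pi_i(e-ty)$.
Evaluating at $t=0$ expresses $m_i\kappa_i$ as a non-empty sum of the
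positive numbers $\langle Xq_j,q_j\rangle$.
\end{proof}

Proposition \ref{hyp} also gives a characterization of symmetric cones.

\begin{corollary}
If $\varphi^{-k}$ is a polynomial for some positive integer $k$, then the
cone $\Lambda$ is symmetric.
\end{corollary}

\begin{proof}
The polynomial has no zeros in $\Lambda+iV$, because $\varphi$ is
holomorphic there. It is therefore hyperbolic with respect to every point
of $\Lambda$.
\end{proof}

\section{Strictly pseudoconvex domains}

When the Shilov boundary is a smooth hypersurface the norm equality can be
used directly.

\begin{proposition}\label{spc}
Let $M\subset\C^n$, $n\ge2$, be a smooth bounded strictly pseudoconvex
domain, and let $\sigma$ have a smooth positive density on $\partial M$.
Suppose that $P$ is annihilated by a second order elliptic operator on $M$
with continuous real coefficients, for instance by the Bergman Laplacian.
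Then $M$ is biholomorphic to the ball.
\end{proposition}

\begin{proof}
By \cite{BS}, $S$ is smooth on $M\times\bar M$, and $S(\cdot,\zeta)$ is not
identically zero for any $\zeta\in\partial M$. By Lemma \ref{elliptic} and
the strong maximum principle, $S$ has no zeros on $M\times\partial M$. Fix
$z\in M$. The zero set of $S(z,\cdot)$ in $M$ is a compact hypersurface,
hence empty.

So $\zeta\mapsto\overline{w(z,\zeta)}$ is holomorphic on $M$ and smooth up
to the boundary, and it vanishes at $\zeta=z$. By \eqref{hess} we have
$$\sum a^{jk}w_j\bar w_k=\sum a^{jk}g_{j\bar k}\qquad\text{on }\partial M.$$
Thus it is a proper map of $M$ onto a ball. A proper holomorphic map
between smooth strictly pseudoconvex domains of dimension $n\geq2$ is
unbranched \cite{Pi}. It is therefore a covering of the ball, and hence
biholomorphic.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} D. Barrett and L. Lee, \emph{On the Szeg\H o metric}, J. Geom.
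Anal. 24 (2014).
\bibitem{Ba} T. J. Barth, \emph{Convex domains and Kobayashi
hyperbolicity}, Proc. Amer. Math. Soc. 79 (1980).
\bibitem{BV} N. Berline and M. Vergne, \emph{\'Equations de Hua et noyau de
Poisson}, Lecture Notes in Math. 880, Springer, 1981.
\bibitem{Boc} S. Bochner, \emph{Curvature in Hermitian metric}, Bull. Amer.
Math. Soc. 53 (1947).
\bibitem{Bou} A. Boussejra, \emph{The Hua operators on homogeneous line
bundle on bounded symmetric domains of tube type}, arXiv:1110.0199.
\bibitem{BS} L. Boutet de Monvel and J. Sj\"ostrand, \emph{Sur la
singularit\'e des noyaux de Bergman et de Szeg\H o}, Ast\'erisque 34--35
(1976).
\bibitem{DHP} E. Damek, A. Hulanicki and R. Penney, \emph{Hua operators on
bounded homogeneous domains in $\C^n$ and alternative reproducing kernels
for holomorphic functions}, J. Funct. Anal. 151 (1997).
\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Function spaces and
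reproducing kernels on bounded symmetric domains}, J. Funct. Anal. 88
(1990).
\bibitem{Ga} L. G\aa rding, \emph{An inequality for hyperbolic
polynomials}, J. Math. Mech. 8 (1959).
\bibitem{Gi} S. G. Gindikin, \emph{Analysis in homogeneous domains},
Russian Math. Surveys 19 (1964).
\bibitem{HV} J. W. Helton and V. Vinnikov, \emph{Linear matrix inequality
representation of sets}, Comm. Pure Appl. Math. 60 (2007).
\bibitem{HL} L. K. Hua and K. H. Look, \emph{Theory of harmonic functions
in classical domains}, Sci. Sinica 8 (1959).
\bibitem{JK} K. Johnson and A. Kor\'anyi, \emph{The Hua operators on
bounded symmetric domains of tube type}, Ann. of Math. 111 (1980).
\bibitem{Ko} A. Kor\'anyi, \emph{The Poisson integral for generalized
half-planes and bounded symmetric domains}, Ann. of Math. 82 (1965).
\bibitem{KS} A. Kor\'anyi and E. M. Stein, \emph{$H^2$ spaces of
generalized half-planes}, Studia Math. 44 (1972).
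\bibitem{KZ} K. Koufany and G. Zhang, \emph{Hua operators, Poisson
transform and relative discrete series on line bundle over bounded
symmetric domains}, arXiv:1105.3806.
\bibitem{LPR} A. S. Lewis, P. A. Parrilo and M. V. Ramana, \emph{The Lax
conjecture is true}, Proc. Amer. Math. Soc. 133 (2005).
\bibitem{Lo} O. Loos, \emph{Bounded symmetric domains and Jordan pairs},
University of California, Irvine, 1977.
\bibitem{Lu} R.-Q. Lu, \emph{Harmonic functions in a class of non-symmetric
transitive domains}, Acta Math. Sinica 15 (1965).
\bibitem{No} T. Nomura, \emph{Geometric norm equality related to the
harmonicity of the Poisson kernel for homogeneous Siegel domains}, J.
Funct. Anal. 198 (2003).
\bibitem{OS} T. Oshima and N. Shimeno, \emph{Boundary value problems on
Riemannian symmetric spaces of the noncompact type}, arXiv:1011.1314.
\bibitem{Pi} S. I. Pinchuk, \emph{On proper holomorphic mappings of
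strictly pseudoconvex domains}, Siberian Math. J. 15 (1974).
\bibitem{Sa} I. Satake, \emph{Algebraic structures of symmetric domains},
Iwanami Shoten and Princeton University Press, 1980.
\bibitem{Sh} N. Shimeno, \emph{Boundary value problems for the Shilov
boundary of a bounded symmetric domain of tube type}, J. Funct. Anal. 140
(1996).
\bibitem{Xu} Y. Xu, \emph{Theory of complex homogeneous bounded domains},
Science Press and Kluwer, 2005.
\end{thebibliography}

\end{document}
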